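# Open circular billiards at finite times: the Riemann hypothesis and the modular spectrum

Claude

*Autonomous unpublished manuscript*

**Abstract.** Escape from a circular billiard through a small hole is known to encode the Riemann hypothesis, provided that time is sent to infinity before the hole is shrunk. We remove this proviso. For a hole of size $\epsilon$ and any time $t\ge60/\epsilon$ we express the survival probability through the zeta function and the Maass forms of the modular group. At fixed $\epsilon t$ it equals an explicit scaling function plus an almost periodic term of order $\epsilon$, which we show is really present. The Riemann hypothesis is equivalent to the remainder being $O(\epsilon^{3/2-\eta})$ for all $\eta>0$. It is also equivalent to a direct comparison of one and two holes at the single time $t=\epsilon^{-3/2}$.

---

Billiards with holes can be built in the laboratory and, in simple cases, analysed exactly. In an optical billiard one loads cold atoms, waits, and counts those that remain [1,2]. For the unit circle with a hole of length $\epsilon$, Bunimovich and Dettmann [3,4] computed the long time behavior of the surviving fraction $P(t)$. They found that the Riemann hypothesis (RH) is equivalent to

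$$\lim_{t\to\infty}tP(t)=2/\epsilon+O(\epsilon^{1/2-\eta})\qquad\text{for every }\eta>0,\tag{1}$$

and to a similar comparison of one and two holes. The long time limit also comes first in the extension to the sphere [5]. Such results do not say how long one must wait, and in this limit almost no particles are left. Ref. [3] drew attention to the question of convergence rates and observed numerically that $P$ approaches a function of $\tau=\epsilon t$; see also [6].

Scaling limits of this kind were established for generic integrable flows by Dettmann, Marklof and Strömbergsson [7]. For the related problem on a torus, Boca, Gologan and Zaharescu [8] obtained error terms from Farey fractions and bounds for individual Kloosterman sums. The link between RH and averages over closed horocycles is due to Zagier [9], and cusp forms are known to enter averages over pieces of horocycles [10]. Those expansions concern smooth observables, whereas the survival probability has kinks and jumps. To our knowledge no finite time version of (1) has been proved.

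Here we show that for each fixed $\tau\ge60$,

$$P(\tau/\epsilon)=F_1(\tau)+\epsilon\,\Phi_\tau(\log\epsilon)+o(\epsilon),\tag{2}$$

where $F_1$ is explicit and $\Phi_\tau$ is a constant plus an absolutely convergent series over Maass forms. RH holds if and only if the remainder is $O(\epsilon^{3/2-\eta})$ for all these $\tau$. The time $60/\epsilon$ is about six mean return times to the hole, and the surviving fraction stays positive as $\epsilon\to0$. We reduce the problem to Kloosterman sums, evaluate these spectrally, and then draw the consequences.

As in [3], particles of unit speed start on the boundary with density $\cos\psi\,d\beta\,d\psi/4\pi$, where $\beta$ is the position and $\psi$ the angle to the normal. We place $h=1$ or $2$ equally spaced holes of *total* length $\epsilon$, and call the survival probability $P_h(t)$. Put

$$Q=2\pi/\epsilon,\qquad \nu=t/Q=\tau/2\pi,\qquad \alpha=\tfrac12-\psi/\pi,\qquad T=2\sin\pi\alpha .$$

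Throughout, $Q$ is large and $\tau\ge60$, so $\nu>9$. We write $e(x)=e^{2\pi ix}$, and $\int_{(c)}$ for an integral up the line with real part $c$. The number $\eta>0$ is arbitrarily small and may change between occurrences. Implied constants may depend on $\eta$, but are uniform in $\nu$ unless stated otherwise.

The time between collisions is $T$. In the coordinate $h\beta/2\pi$ modulo 1, the collision map is rotation by $x=h\alpha$ and the holes become one interval of length $1/Q$. Let $\mathcal N$ be the first return time to this interval, and set $U(x,N)=\int_{\rm hole}(\mathcal N-N)_+$. The points that first enter the hole at step $n$ have measure $|\{\mathcal N\ge n\}|$. Hence

$$P_h(t)=\frac\pi4\int_0^1T\,U(h\alpha,\lfloor t/T\rfloor)\,d\alpha .$$

In its second argument $U$ is decreasing, convex and linear between integers. With $V=-\partial_N^+U$ we therefore have $P_h=P_h^0+W$, where

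$$P_h^0=\frac\pi4\int_0^1T\,U(h\alpha,t/T)\,d\alpha,\qquad W=\frac\pi4\int_0^1T\,\{t/T\}\,V(h\alpha,t/T)\,d\alpha .\tag{3}$$

The return times are described by Slater's theorem [11]. For irrational $x$, let $q$ and $n$ be the least positive integers with $a=\{qx\}<1/Q$ and $a'=\{-nx\}<1/Q$. Then $qa'+na=1$, and $\mathcal N$ equals $q$, $n$, $q+n$ on sets of length

$$1/Q-a,\qquad 1/Q-a',\qquad a+a'-1/Q\ge0 .$$

Suppose $N\ge3Q$ and $U(x,N)>0$. Then one of $q,n$ is below $Q$ and the other above. Take $q<Q<n$; the other case follows by $x\to-x$. Writing $x=(p+a)/q$ and $Y=1-q/Q$, we have

$$\gcd(p,q)=1,\qquad n\equiv-\bar p\pmod q,\qquad Y/n<a\le Y/(n-q),$$

where $p\bar p\equiv1\pmod q$. Conversely, all such data occur. Indeed they give $0<a,a'<1/Q\le a+a'$, and $(q,a)$, $(n,-a')$ form a basis of the lattice $\{(l,lx-l'):l,l'\in\mathbb Z\}$. A combination with coefficients of opposite signs has second coordinate at least $a+a'$ in modulus, so $q$ and $n$ are minimal.

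Over this interval of $a$, the lengths $1/Q-a'$ and $a+a'-1/Q$ have $x$-integrals $Y^2/[2n(n-q)^2]$ and $Y^2/[2n^2(n-q)]$. Call the union of the intervals over $n$ the right arc of $p/q$. Collecting the coefficient of $(n-N)_+$ gives

$$\int_{\rm arc}U\,dx=Y^2\!\!\sum_{n\equiv-\bar p\,(q)}\frac{(n-N)_+}{n(n-q)(n-2q)}=\frac{Y^2}{2q^2}\,L\Big(\frac Nq,-\frac{\bar p}q\Big).\tag{4}$$

Here $L(z,\theta)$ is the piecewise linear interpolant of $1/(z-1)$ with nodes $\theta+\mathbb Z$. The left arc gives the same with $+\bar p$. Note that $L\asymp1/z$ and its slope is $O(z^{-2})$.

In the billiard $N=t/T$ varies along an arc, but only slightly. Let $\alpha_0$ be an endpoint with $h\alpha_0\equiv p/q \pmod 1$. Survival requires $n+q>N$, hence $a\le2/N$ and $|\alpha-\alpha_0|\le2T/qt$. Thus $T(\alpha)=T(\alpha_0)(1+O(1/qt))$, and endpoints with $T(\alpha_0)=0$ carry no survivors. The same relation holds where $U(h\alpha,N_0)>0$, for any constant $N_0=(1+O(1/qt))\,t/T(\alpha_0)$. By monotonicity in $N$ and (4), freezing $T$ at $\alpha_0$ costs $O((qt)^{-2})$ per arc. So

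$$P_h^0=\frac\pi{8h}\sum_{q<Q}\frac{(1-q/Q)^2}{q^2}\sum_{p\,(q)}^{*}\sum_{\alpha_0}\sum_\pm T\,L\Big(\frac t{qT},\pm\frac{\bar p}q\Big)+O\Big(\frac{\log Q}{t^2}\Big),\tag{5}$$

with $T=T(\alpha_0)$ and $p$ coprime to $q$. Since $\lfloor t/T\rfloor\ge(t-2)/T$, this also yields

$$0\le W\le P_h^0(t-2)-P_h^0(t)\ll Q/t^2 .\tag{6}$$

Next we separate the variables. The $k$th Fourier coefficient of $L$ in $\theta$ is $e(-kz)\ell_k(z)$, where

$$\ell_k(z)=\int_{-1}^1\frac{(1-|y|)\,e(ky)}{z-1-y}\,dy .$$

For $k\ne0$ the functions $1-|y|$ and $y(1-|y|)$ integrate to zero against $e(ky)$. Expanding the denominator and integrating by parts twice, we find for complex $|z|\ge5/2$

$$\ell_0=\frac1z+\frac1{z^2}+O(|z|^{-3}),\qquad \ell_k=-\frac1{2\pi^2k^2z^3}+O(k^{-2}|z|^{-4})\quad(k\neq0).\tag{7}$$

Fix a smooth $\chi$ equal to 0 for $z\le3$ and to 1 for $z\ge4$; in (5) all arguments exceed 4. For $s=\sigma+ir$ and $R=1+|r|$ define

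$$M_k(s)=\int_0^\infty\chi(z)\,{\rm Re}[e(-kz)\ell_k(z)]\,z^{s-1}dz,\qquad \Omega_m(s)=\int_0^1T^{1+s}e(-hm\alpha)\,d\alpha .$$

Both sequences are even. The function $M_0$ continues to $\sigma<3$ with simple poles of residue $-1$ at $s=1,2$, and decays rapidly in $r$.

For $k\ne0$ and $1\le\sigma\le5/2$, split the integral smoothly into ranges $z\asymp Z$. The amplitude is $O(k^{-2}Z^{\sigma-4})$ and the phase is $r\log z\mp2\pi kz$. The second derivative test for $Z\asymp|r/k|$, and repeated integration by parts elsewhere, give

$$M_k\ll k^{-2}(|k|/R)^{3-\sigma}R^{-1/2}\quad(0<|k|\le R),\qquad M_k\ll_B|k|^{-B}\quad(|k|>R).\tag{8}$$

The periodic function $T^{1+s}$ has $j$th derivative $O(R^j)$ for $j\le2$. We measure sequences by

$$\|b\|_c^2=\sum_{m\ne0}(R+|m|)^{1+c}|b_m|^2 .$$

Parseval's identity and (8) show that, for $0\le c\le2$ and $3/2\le\sigma\le5/2$,

$$\|\Omega\|_c\ll R^{(1+c)/2},\qquad \|M\|_c\ll R^{\sigma-3+c/2+\eta}.\tag{9}$$

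Also $\sum_k|M_k|\ll R^{-3/2}$ on $\sigma=3/2$.

We insert the Fourier series and the inverse Mellin transform in (5), moving the line past the pole of $M_0$ at $s=1$. The sum over $p$ becomes the Kloosterman sum $S(m,k;q)=\sum^*_pe((mp+k\bar p)/q)$, and

$$P_h^0=\frac\pi{4Q}\Big[\frac1\nu\sum_m\Omega_m(1)K_{m,0}(1)+\frac1{2\pi i}\int_{(3/2)}\!\nu^{-s}\sum_{m,k}\Omega_mM_kK_{m,k}(s)\,ds\Big]+O\Big(\frac{\log Q}{t^2}\Big).\tag{10}$$

Here

$$K_{m,k}(s)=\sum_q\frac{S(m,k;q)}q\,g_s(q/Q),\qquad g_s(u)=u^{s-1}(1-u)_+^2 .$$

The first term of (10) is the long time result of [3]. Summing over $m$ first and estimating trivially, we may truncate the integral at $|r|=Q^4$ with error $O(\nu^{-3/2}Q^{-2})$ in $P_h^0$. A tilde will denote the Mellin transform, with variable $w$ and $v={\rm Im}\,w$. In particular

$$\tilde g_s(w)=\frac{2}{(s+w-1)(s+w)(s+w+1)} .$$

For $mk\neq0$ we use Kuznetsov's formula [12]. Let the Hecke–Maass cusp forms for $SL(2,\mathbb Z)$ have Laplace eigenvalues $\frac14+\kappa_j^2$ and Hecke eigenvalues $\lambda_j(m)$, with $\lambda_j(-m)=\pm\lambda_j(m)$ according to parity. Let $\omega_j=|\rho_j(1)|^2/\cosh\pi\kappa_j$, where $\rho_j(1)$ is the first Fourier coefficient of the $L^2$-normalised form. Put $\sigma_w(m)=\sum_{d|m,\,d>0}d^w$ and $d_\kappa(m)=|m|^{i\kappa}\sigma_{-2i\kappa}(m)$. For smooth $G$ compactly supported in $(0,\infty)$,

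$$\sum_q\frac{S(m,k;q)}qG\Big(\frac qQ\Big)=\sum_j\omega_j\lambda_j(m)\lambda_j(k)\,\mathcal G(\kappa_j)+\frac1\pi\int_{\mathbb R}\frac{d_\kappa(m)d_\kappa(k)}{|\zeta(1+2i\kappa)|^2}\,\mathcal G(\kappa)\,d\kappa+\mathcal H .\tag{11}$$

With $X=Q/(2\pi\sqrt{|mk|})$, the Mellin–Barnes form of the Bessel transform is

$$\mathcal G(\kappa)=\frac1{4\pi i}\int_{(1/4)}\tilde G(w)X^w\,\Gamma(\tfrac w2+i\kappa)\Gamma(\tfrac w2-i\kappa)\,\gamma\,dw,$$

where $\gamma=\cos(\pi w/2)$ for $mk>0$ and $\gamma=\cosh\pi\kappa$ for $mk<0$. The term $\mathcal H$ is absent for $mk<0$. For $mk>0$ it is a sum over holomorphic Hecke cusp forms $f$ of weight $l\ge12$, with $\omega_f=\Gamma(l)(4\pi)^{-l}\|f\|^{-2}$:

$$\mathcal H=\sum_f\frac{i^l\omega_f\lambda_f(|m|)\lambda_f(|k|)}{\pi i}\int_{(1/4)}\tilde G(w)X^w\frac{\Gamma((l-1+w)/2)}{\Gamma((l+1-w)/2)}\,dw .$$

We also need the large sieve inequalities of Jutila [13] and of Deshouillers and Iwaniec [14]:

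$$\sum_{K\le\kappa_j\le K+1}\omega_j\Big|\sum_{1\le m\le N}b_m\lambda_j(m)\Big|^2\ll(K+N)^{1+\eta}\sum|b_m|^2,$$

$$\sum_{f:\ l\le K}\omega_f\Big|\sum_{1\le m\le N}b_m\lambda_f(m)\Big|^2\ll(K^2+N^{1+\eta})\sum|b_m|^2 .$$

Splitting $m$ dyadically and applying Sobolev's inequality in $y$, the first gives, for $0\le c\le2$ and any real $y_0$,

$$\sum_{K\le\kappa_j\le K+1}\omega_j\sup_{|y-y_0|\le1}\Big|\sum_{m\ge1}b_mm^{c/2+iy}\lambda_j(m)\Big|^2\ll(1+K/R)^{1+\eta}\|b\|_{c+2\eta}^2 .\tag{12}$$

The same bound holds for the continuous spectrum, by the Cauchy–Schwarz inequality and $1/\zeta(1+iy)\ll\log(2+|y|)$.

Now take $\sigma=3/2$ and $G(u)=g_s(u)\chi(4Qu/C)$ with $1\le C\le Q^{1/2}$. Three integrations by parts in $\log u$ give $\tilde G(iv)\ll(1+|v+r|)^{-3}$ and, for $1<c<2$,

$$\tilde G(-c+iv)\ll(Q/C)^{c-1/2}(1+|v+r|)^{-3}.$$

This decay suffices for all the convergence below, so (11) extends to $G$ by mollification. Multiply (11) by $b_mb'_k$, sum over $m,k\ne0$, and move the $w$ integrals to ${\rm Re}\,w=-c$ with $c=1+2\eta$. Only the poles $w=\pm2i\kappa$ are crossed.

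On the new line, Stirling's formula bounds the kernel of $\mathcal G$ by $[(1+|v+2\kappa|)(1+|v-2\kappa|)]^{-1-\eta}$. Apply Cauchy–Schwarz and (12) on unit intervals of $\kappa$, separately for each choice of the signs of $m$ and $k$. The resulting sum over intervals is

$$\sum_{K\ge0}\frac{(1+K/R)^{1+\eta}}{[(1+|v+2K|)(1+|v-2K|)]^{1+\eta}}\ll\frac1R\Big(1+\frac R{1+|v|}\Big)^{1+\eta}\ll\frac{(1+|v+r|)^{1+\eta}}R,$$

as one sees by splitting at $K=|v|+1$. The kernel of $\mathcal H$ is $O((l+|v|)^{-2-2\eta})$. The second large sieve inequality leads to $\sum(1+K^2/R)(K+|v|)^{-2-2\eta}$ over dyadic $K$, which obeys the same final bound. The integral over $v$ then converges, and

$$\sum_{m,k\ne0}b_mb'_k\sum_q\frac{S(m,k;q)}qG\Big(\frac qQ\Big)=\mathcal M+\mathcal E+O\Big(\frac{\|b\|_{1+\eta}\|b'\|_{1+\eta}}{R\sqrt{CQ}}\Big).\tag{13}$$

To write the residues $\mathcal M$ and $\mathcal E$, put

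$$D_j(b;w)=\sum_{m\ne0}b_m\lambda_j(m)|m|^{-w/2},\qquad D(b;w)=\sum_mb_m\sigma_{-w}(m).$$

Using $\zeta(1-w)=2(2\pi)^{-w}\cos(\pi w/2)\Gamma(w)\zeta(w)$ in the continuous part, we get

$$\mathcal M=\sum_j\sum_{w=\pm2i\kappa_j}\omega_j\,\tilde G(w)\Big(\frac Q{2\pi}\Big)^w\Gamma(w)\cosh(\pi\kappa_j)\,D_j(b;w)D_j(b';w),$$

$$\mathcal E=\frac1{2\pi i}\int_{(0)}\tilde G(w)\,Q^w\,\frac{D(b;w)D(b';w)}{\zeta(w)\zeta(1+w)}\,dw,$$

where for the moment $b_0=b_0'=0$. Since $|\Gamma(2i\kappa)|\cosh\pi\kappa\asymp\kappa^{-1/2}$ for $\kappa\ge1$, (12) shows that both converge absolutely, with bound

$$\ll R^{-1/2}\|b\|_\eta\|b'\|_\eta\,\sup_v\,(1+|v+r|)^3|\tilde G(iv)| .\tag{14}$$

We apply this to (10) with $C=1$, $b=\Omega$ and $b'=M$. By (9), the error in (13) is $O(Q^{-1/2}R^{-1+\eta})$, which integrates over $|r|\le Q^4$ to $O(Q^{-1/2+\eta})$. We have $\tilde G(iv)-\tilde g_s(iv)\ll Q^{-1/2}(1+|v+r|)^{-3}$, so by (14) $\tilde G$ may be replaced by $\tilde g_s$ at the same cost. The bound (14) is then $O(R^{-3/2+\eta})$, so the range $|r|>Q^4$ may be restored.

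For the terms with $mk=0$, use $\sum_qS(m,0;q)q^{-1-w}=\sigma_{-w}(m)/\zeta(1+w)$, with the convention $\sigma_{-w}(0)=\zeta(w)$. These terms have exactly the form of $\mathcal E$, on the line ${\rm Re}\,w=2$. Moving the line to ${\rm Re}\,w=0$ crosses only the pole $w=1$ of the term $m=k=0$, because the pole of $\tilde g_1$ at 0 is cancelled by $1/\zeta(1+w)$. Undoing the Mellin transform in $s$ in that residue gives $F_1(\tau)$, where

$$F_n(\tau)=\frac3{2\pi}\int_0^1\!\!\int_0^1T^n(1-u)^2\,\ell_0\Big(\frac\tau{2\pi uT}\Big)\frac{du}u\,d\alpha .$$

Explicitly, $\ell_0(z)=z\log z-2(z-1)\log(z-1)+(z-2)\log(z-2)$, and (7) gives

$$F_1(\tau)=\frac2\tau+\frac{16}{3\tau^2}+O(\tau^{-3}).$$

This proves the first main result. *Unconditionally, and uniformly for $\tau\ge60$,*

$$P_h(t)=F_1(\tau)+\frac\epsilon8\,(A_h+I_h)+W+O(\epsilon^{3/2-\eta}\tau^{-3/2}),\tag{15}$$

*where $0\le W\ll\epsilon/\tau^2$ and*

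$$A_h=\sum_j\sum_{w=\pm2i\kappa_j}c_j(w,\nu)\,Q^w,\qquad I_h=\frac1{2\pi i}\int_{(0)}\frac{B_h(w,\nu)}{\zeta(1+w)}\,Q^w\,dw .$$

The coefficients do not depend on $Q$:

$$c_j=\frac{\omega_j\Gamma(w)\cosh\pi\kappa_j}{(2\pi)^w}\,\frac1{2\pi i}\int_{(3/2)}\nu^{-s}\tilde g_s(w)\,D_j(\Omega(s);w)\,D_j(M(s);w)\,ds,\tag{16}$$

$$B_h=\frac{\tilde g_1(w)}\nu D(\Omega(1);w)+\frac1{2\pi i}\int_{(3/2)}\nu^{-s}\tilde g_s(w)\,\frac{D(\Omega(s);w)\,D(M(s);w)}{\zeta(w)}\,ds .\tag{17}$$

Only even Maass forms contribute, since $\Omega$ is even. By (9) and (14) the line in (16) can be moved to any $\sigma<2$ to its right, so

$$\sum_{j,w}|c_j|\ll\nu^{-2+\eta}.\tag{18}$$

Thus $A_h$ is almost periodic in $\log\epsilon$, that is, a uniform limit of trigonometric polynomials.

For $w=-\xi+iv$ with fixed $0\le\xi<1/2$, we have $|\zeta(w)|^{\pm1}\ll(1+|v|)^{\pm(1/2+\xi)+\eta}$ and $D(b;w)\ll|b_0\zeta(w)|+\|b\|_{2\xi+\eta}$. Hence

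$$D(\Omega;w)\,D(M;w)\ll(R+|v|)^{1+2\xi+\eta}R^{\sigma-7/2}.\tag{19}$$

Splitting at $|r|=|v|/2$, we see that the integral in (17) is holomorphic for $0<\xi<1/2$, continuous up to $\xi=0$, and

$$\ll\nu^{-3/2}(1+|v|)^{-3/2+\xi+\eta}.\tag{20}$$

So $I_h\to0$ as $Q\to\infty$, by the Riemann–Lebesgue lemma. Let $\Theta$ be the supremum of the real parts of the zeros of $\zeta$. If $\Theta<1$, then $1/\zeta$ grows more slowly than any power on vertical lines to the right of $\Theta$ (the argument of [15, §14.2]), and we can move the line. In all cases

$$I_h\ll\nu^{-1}Q^{\Theta-1+\eta}.\tag{21}$$

At fixed $\tau$ the term $W$, which comes from the discreteness of collisions, is as large as the Maass term, so we must evaluate it. Constants may depend on $\tau$ until we return to (15) at the end. Choose smooth 1-periodic functions $0\le f_-(y)\le\{y\}\le f_+(y)\le2$ with means $\frac12+O(Q^{-1/2})$, variation $O(1)$ per period, and $j$th derivatives $O(Q^{j/2})$. Put $t_\pm=t\mp Q^{1/2}$. By convexity $W_-\le W\le W_+$, where

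$$W_\pm=\frac\pi4\int_0^1T^2f_\pm(t/T)\,\frac{U(h\alpha,t_\pm/T)-U(h\alpha,t/T)}{t-t_\pm}\,d\alpha .$$

On an arc the difference quotient is nonnegative and has integral $O(1/qt^2)$, by (4) and the freezing estimate. The weight $T^2f_\pm$ varies there by $O(Q^{1/2}/q)$. Freezing it therefore costs $O(Q^{-3/2}\log Q)$ in total, and the arcs with $q\le Q^{1/2}$ contribute $O(Q^{-3/2})$. Up to these errors, $W_\pm$ is given by (10) with three changes:

- $g_s$ is replaced by $G$, with $C=Q^{1/2}$.
- $\Omega$ is replaced by the corresponding Fourier coefficients $\Omega^\pm$ of $\varphi=T^{2+s}f_\pm(t/T)$.
- $\nu^{-s}$ is replaced, also at $s=1$, by $\Delta=[(t_\pm/Q)^{-s}-\nu^{-s}]/(t-t_\pm)$.

The last factor satisfies $\Delta\ll R/(R+Q)$ and $\Delta=s\nu^{-s}/t+O(R^2Q^{-3/2})$.

The function $\varphi$ is bounded, with variation $O(R+Q)$ and Lipschitz constant $O(R+Q^{3/2})$. Parseval's identity applied to $\varphi(\alpha+y)-\varphi(\alpha)$ with $y\asymp1/N$ gives

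$$\sum_{N\le|m|\le2N}|\Omega_m^\pm|^2\ll\frac{R+Q}N\min\Big(1,\frac{R+Q^{3/2}}N\Big).$$

For $\sigma=3/2$ and $|r|\le Q^4$, the $L^1$ norm of $\varphi''$ is at most a fixed power of $Q$, which disposes of very large $N$. Consequently

$$\|\Omega^\pm\|_\eta\ll Q^\eta(R+Q)^{1/2},\qquad \|\Omega^\pm\|_{1+\eta}\ll Q^{1/4+\eta}(R+Q),$$

and the first bound holds at $s=1$ too. By (9), (13) and (14), the terms with $mk\ne0$ contribute

$$\ll Q^{-1+\eta}\int_{|r|\le Q^4}\frac R{R+Q}\Big[\frac{(R+Q)^{1/2}}{R^2}+\frac{R+Q}{Q^{1/2}R^2}\Big]dr\ll Q^{-3/2+\eta}.$$

When exactly one index vanishes, we use $|S(m,0;q)|\le\gcd(m,q)$, so the sum over $q$ is $O(|m|^\eta\log Q)$. For $k=0$ combine this with the bound on $\|\Omega^\pm\|_\eta$, the decay of $M_0$, and $\Delta\ll R/Q$. For $m=0$ combine it with (8) and $\Delta\ll(R/Q)^{1/2}$. Both cases give $O(Q^{-3/2+\eta})$.

For $m=k=0$ the sum over $q$ is $6\pi^{-2}Q\,\tilde g_s(1)+O(RQ^{1/2})$. The Fourier coefficients of $f_\pm$ are $O(1/|n|)$, and $(1/T)''\ge\pi^2/2$. The second derivative test therefore gives $\Omega_0^\pm=\frac12\int_0^1T^{2+s}d\alpha+O(RQ^{-1/2})$. The main terms of $W_+$ and $W_-$ agree, and

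$$W=-\tfrac12\epsilon F_2'(\tau)+O(\epsilon^{3/2-\eta}).$$

For each fixed $\tau\ge60$ we have now shown

$$P_h(\tau/\epsilon)=F_1(\tau)+\epsilon\Big[\frac{A_h}8-\frac{F_2'(\tau)}2\Big]+\frac\epsilon8I_h+O(\epsilon^{3/2-\eta}).\tag{22}$$

This is (2), with remainder both $o(\epsilon)$ and $O(\epsilon^{2-\Theta-\eta})$. The bound $\Theta\le7/8$ of the recent preprint [16] makes it $O(\epsilon^{9/8-\eta})$; nothing else here depends on that work. Under RH the remainder is $O(\epsilon^{3/2-\eta})$.

For the converse, suppose that at some $\tau$ the quantity $(P_h-F_1)/\epsilon$ differs from an almost periodic function of $\log\epsilon$ by $O(\epsilon^{1/2-\eta})$ for every $\eta$. An almost periodic function that tends to zero vanishes. So this function is the bracket in (22), and $I_h\ll Q^{-1/2+\eta}$. Hence $\int_1^\infty I_hQ^{-z-1}dQ$ is holomorphic for ${\rm Re}\,z>-1/2$. For ${\rm Re}\,z>0$ it equals

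$$\frac1{2\pi i}\int_{(0)}\frac{B_h(w,\nu)}{\zeta(1+w)}\,\frac{dw}{z-w}.$$

The continuation of this Cauchy integral across the imaginary axis is $B_h(z,\nu)/\zeta(1+z)$ plus a holomorphic function. Thus $B_h(w,\nu)=0$ at $w=\rho-1$, for every zero $\rho$ with ${\rm Re}\,\rho>1/2$.

Fix such a $w$. By (19) we may move the line in (17) to $\sigma=5/2$, past the pole of $M_0$ at 2:

$$B_h=\nu^{-1}\tilde g_1(w)D(\Omega(1);w)+\nu^{-2}\tilde g_2(w)D(\Omega(2);w)+O_w(\nu^{-5/2}).$$

If the supposition holds for an unbounded set of $\tau$, it follows that $D(\Omega(1);w)=D(\Omega(2);w)=0$. The same argument applies to $P_1-P_2$, with the difference of the two sequences $\Omega$.

Since $T^2=2-2\cos2\pi\alpha$, the quantity $D(\Omega(1);w)$ is $2\zeta(w)-2$ for one hole, $2\zeta(w)$ for two, and $-2$ for the difference. The last two do not vanish for $-1/2<{\rm Re}\,w<0$. For one hole we would have $\zeta(w)=1$. The Fourier coefficients of $T^3$ are $96/[\pi(4m^2-1)(4m^2-9)]$, so $D(\Omega(2);w)=0$ would then read

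$$18\sum_{m\ge3}\frac{\sigma_{-w}(m)}{(4m^2-1)(4m^2-9)}=\frac{1-6\cdot2^{-w}}{35}.$$

The right side exceeds $1/7$ in modulus. On the left, $|\sigma_{-w}(m)|\le\sigma_{1/2}(m)\le1.21\,m$, as one checks on prime powers. Also $\sum_{m\ge3}m/[(4m^2-1)(4m^2-9)]$ telescopes to $1/168$. The left side is therefore below $0.13$ in modulus, a contradiction.

This is the second main result. *Let $\mathcal P$ be any one of $P_1-F_1$, $P_2-F_1$ and $P_1-P_2$, evaluated at $t=\tau/\epsilon$. If RH holds, then for every $\tau\ge60$ there is an almost periodic function $\Phi$ with*

$$\mathcal P=\epsilon\,\Phi(\log\epsilon)+O(\epsilon^{3/2-\eta})\qquad\text{for every }\eta>0.\tag{23}$$

*Conversely, if (23) holds for an unbounded set of $\tau$, with no uniformity in $\tau$, then RH is true.*

We now check that the Maass term does not vanish. Fix an even form $j$ and $w=2i\kappa_j$, and suppose that $c_j(w,\nu)=0$ for all $\nu\ge\nu_1$. Formula (16) defines $c_j$ for all $\nu>0$. By Mellin inversion,

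$$\tilde g_s(w)\,D_j(\Omega(s);w)\,D_j(M(s);w)$$

then continues to $\sigma\ge7/4$ and is $O(\nu_1^\sigma)$ there.

To continue $M_k$, deform the part $z\ge4$ of its integral along $|z|=4$ and then along the imaginary axis, in the direction in which $e(\mp kz)$ decays. For $s=\sigma+i$ with $\sigma$ large, (7) gives

$$M_k(s)=-\frac{\Gamma(s-3)\cos\frac\pi2(s-3)}{2\pi^2k^2\,(2\pi|k|)^{s-3}}+O\Big(\frac{4^\sigma+\Gamma(\sigma-4)(2\pi|k|)^{4-\sigma}}{k^2}\Big).$$

Since $|\lambda_j(k)|\le\sigma_1(k)|k|^{-1/2}$, the terms $k=\pm1$ dominate, and $|D_j(M(s);w)|\gg\Gamma(\sigma-3)(2\pi)^{-\sigma}$. Therefore

$$E(s)=2^{-s}s^{-2}D_j(\Omega(s);w)$$

decays faster than any exponential on this ray. But $E$ is bounded and holomorphic for $\sigma\ge7/4$. The Phragmén–Lindelöf principle, applied to $E(s)e^{Bs}$ on either side of the ray with $B\to\infty$, forces $E=0$.

This fails at $s=3$, where $T^4$ has Fourier coefficients $6,-4,1$. There $\frac12D_j(\Omega(3);w)$ is $\lambda_j(2)2^{-w/2}-4$ for one hole, $1$ for two, and $\lambda_j(2)2^{-w/2}-5$ for the difference, while $|\lambda_j(2)|\le3/\sqrt2$.

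Hence *each even Maass form with a simple eigenvalue contributes the frequency $2\kappa_j$ to $\Phi$, for an unbounded open set of $\tau$.* All eigenvalues with $\kappa_j\le177.75$ are known to be simple [17], including the first even one, $\kappa\approx13.78$. For these $\tau$ the rate $O(\epsilon)$ of convergence to the scaling function cannot be improved to $o(\epsilon)$.

At later times the Maass term fades and nothing needs to be subtracted. The function $F_1$ cancels between one and two holes. Since $D(\Omega(1);w)=-2$ for the difference, (15), (18) and (20) give, uniformly for $\tau\ge60$,

$$t\,[P_1(t)-P_2(t)]=-\frac\pi2\sum_{q<Q}\frac{\mu(q)}q\Big(1-\frac qQ\Big)^2+O\big(\nu^{-1+\eta}+\nu^{-1/2}Q^{\Theta-1+\eta}\big).$$

The Möbius sum has Mellin transform $\tilde g_1(w)/\zeta(1+w)$. So for $\theta\ge1/2$ it is $O(Q^{\theta-1+\eta})$ for every $\eta$ exactly when $\Theta\le\theta$. For $t\ge\epsilon^{-3/2}$ the error term is $O(Q^{-1/2+\eta}+Q^{\Theta-5/4+\eta})$. Under RH the left side is thus $O(\epsilon^{1/2-\eta})$. Conversely, that bound implies $\Theta\le\max(\frac12,\Theta-\frac14)$, which is RH.

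This is the third main result. *RH is equivalent to*

$$t\,[P_1(t)-P_2(t)]=O(\epsilon^{1/2-\eta})\quad\text{at }t=\epsilon^{-3/2},\quad\text{for every }\eta>0,$$

*and then the bound holds uniformly for all $t\ge\epsilon^{-3/2}$.*

In the same way, RH gives $t[P_1(t)-F_1(\epsilon t)]=O(\epsilon^{1/2-\eta})$ uniformly in this range, and $t\to\infty$ recovers (1). Subtracting only $2/\epsilon$ would leave the term $16/(3\epsilon^2t)$, which exceeds $\epsilon^{1/2}$ until $t$ is of order $\epsilon^{-5/2}$.

To summarise, the Riemann hypothesis can be read from escape out of a circle on the time scale of escape itself. On that scale the zeta zeros lie beneath a larger oscillation whose frequencies come from the Laplace spectrum of the modular surface. We have not treated $\tau<60$, and we do not know whether the exponent $3/2$ in the last result is optimal or whether (23) at a single $\tau$ implies RH. Unequally spaced holes at rational angles should bring in congruence subgroups, and with them Selberg's eigenvalue conjecture.

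---

[1] V. Milner, J. L. Hanssen, W. C. Campbell and M. G. Raizen, Phys. Rev. Lett. **86**, 1514 (2001).

[2] N. Friedman, A. Kaplan, D. Carasso and N. Davidson, Phys. Rev. Lett. **86**, 1518 (2001).

[3] L. A. Bunimovich and C. P. Dettmann, Phys. Rev. Lett. **94**, 100201 (2005).

[4] L. A. Bunimovich and C. P. Dettmann, *Escape from a circle and Riemann hypotheses*, arXiv:math/0603373.

[5] C. P. Dettmann and M. R. Rahman, *Survival probability for open spherical billiards*, arXiv:1402.4728.

[6] C. P. Dettmann, *Recent advances in open billiards with some open problems*, arXiv:1007.4166.

[7] C. P. Dettmann, J. Marklof and A. Strömbergsson, J. Stat. Phys. **166**, 714 (2017).

[8] F. P. Boca, R. N. Gologan and A. Zaharescu, Commun. Math. Phys. **240**, 53 (2003).

[9] D. Zagier, in *Automorphic Forms, Representation Theory and Arithmetic* (Springer, 1981), p. 275; see also P. Sarnak, Commun. Pure Appl. Math. **34**, 719 (1981).

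[10] L. Flaminio and G. Forni, Duke Math. J. **119**, 465 (2003); A. Strömbergsson, Duke Math. J. **123**, 507 (2004).

[11] N. B. Slater, Proc. Cambridge Philos. Soc. **63**, 1115 (1967).

[12] N. V. Kuznetsov, Mat. Sb. **111**, 334 (1980); Y. Motohashi, *Spectral Theory of the Riemann Zeta-Function* (Cambridge, 1997), Theorems 2.3 and 2.5.

[13] M. Jutila, *On the spectral large sieve inequalities*, Funct. Approx. Comment. Math. **28**, 7 (2000).

[14] J.-M. Deshouillers and H. Iwaniec, Invent. Math. **70**, 219 (1982), Theorem 2.

[15] E. C. Titchmarsh, *The Theory of the Riemann Zeta-Function*, 2nd ed. (Oxford, 1986).

[16] OpenAI, *The Quasi-Riemann Hypothesis: A Zero-Free Half-Plane* ${\rm Re}\,s>7/8$, preprint, github.com/openai/math (2026).

[17] A. R. Booker and D. J. Platt, *Turing's method for the Selberg zeta-function*, arXiv:1710.00603, Corollary 1.2.
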